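\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\def\Z{{\bf Z}}\def\Q{{\bf Q}}
\def\A{{\cal A}}\def\tA{\widetilde{\cal A}}\def\U{{\cal U}}
\def\E{{\cal E}}\def\K{{\cal K}}\def\M{{\cal M}}\def\cZ{{\cal Z}}
\def\sL{{\sf L}}\def\sK{{\sf K}}\def\sR{{\sf R}}
\def\hL{\hat L}\def\hV{\hat V}\def\hLa{\hat\Lambda}
\def\bg{\bar g}\def\bP{\bar P}\def\bQ{\bar Q}
\def\te{\tilde e}\def\tf{\tilde f}
\def\End{{\rm End}}\def\ad{{\rm ad}}\def\op{{\rm op}}
\def\tp{{}^t\!}
\def\Proof{\noindent Proof. }\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{$L$ operators and Drinfeld's generators\\
for all affine types and all representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every affine Kac--Moody algebra $g$, twisted or not, every $q$ which is
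not a root of unity and every nontrivial finite dimensional representation
$V$, the $RLL$ relations attached to $V$, together with a crossing relation,
are shown to define $U_q(g)$. In the same generality, Drinfeld's generators
are read off from the Gauss decomposition of the $L$ operators.
\end{abstract}

\section{Introduction}

A quantum affine algebra can be written down in three ways. Drinfeld
\cite{Dr1} and Jimbo \cite{J} use Chevalley generators. Drinfeld's second
realization \cite{Dr2} uses currents. In the approach of Faddeev, Reshetikhin
and Takhtajan \cite{FRT}, made affine by Reshetikhin and
Semenov-Tian-Shansky \cite{RS}, the generators are the entries of two
matrices subject to $RLL$ relations. The first two descriptions agree in
every affine type, by Beck \cite{Be} and Damiani \cite{Da2}, \cite{Da3}. The
third depends on a finite dimensional representation $V$, and it has been
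compared with the others case by case. Ding and Frenkel \cite{DF} treated
$\widehat{gl}_n$. Hayaishi and Miki \cite{HM} proved the $L$ operator
presentation over $\Q(q)$ for the seven classical series, and found Drinfeld's
generators in the Gauss decomposition for the four nontwisted ones. Jing, Liu
and Molev \cite{JLM} studied the types $B$, $C$, $D$ together with their
extended algebras. Classical twisted types were taken up in \cite{Sh},
\cite{JZL} and \cite{LP}. In all these works $V$ is the vector
representation. Results for general $V$ are known for Yangians, by Drinfeld
\cite{Dr1} and Wendlandt \cite{W}, and for quantum groups of finite type, by
Gautam, Rupert and Wendlandt \cite{GRW}, \cite{RW}. A sequel on quantum loop
algebras is announced in \cite{GRW}; we have not found it in the literature.

Here we remove the restrictions on the type, on the representation and on $q$.
Let $g$ be any affine Kac--Moody algebra, let $q$ be an element of a field of
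characteristic zero which is not a root of unity, and let $V$ be any finite
dimensional representation of type 1 with a nonzero weight. It need not be
irreducible or semisimple. We prove that the $RLL$ algebra of $V$ is obtained
from $U_q(g)$ by adjoining a polynomial algebra governed by the endomorphisms
of $V$, and that a crossing relation cuts it down to $U_q(g)$ (Theorem
\ref{thm:iso}). We then express Drinfeld's generators through the Gauss
decomposition (Theorem \ref{thm:gauss}). For a suitable $V$ in each type,
including the seven exceptional ones, every Drinfeld current is a single
Gauss coordinate with an explicit shift (Theorem \ref{thm:entries}).

We use neither an explicit $R$ matrix nor the limit $q=1$. Chevalley
generators are extracted from the lowest homogeneous components of the $RLL$
relations; in finite type, homogeneous components were exploited in
\cite{RW}. The new point in the affine case is the treatment of the imaginary
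degrees, which rests on Lemma \ref{lm:comm}. The shape of Theorem
\ref{thm:iso} is modelled on the Yangian theorems of \cite{Dr1} and \cite{W}.
The idea of obtaining the Gauss decomposition from a factorization of the
universal $R$ matrix is that of \cite{HM}.

The plan is the following. Section 2 sets up the notation. In section 3 we
determine the algebra defined by the $RLL$ relations. In section 4 we recall
Drinfeld's generators and factorize the quasi-universal $R$ matrix. Section 5
gives the correspondence between $L$ operators and Drinfeld's generators. The
Appendix lists the data for the exceptional types and justifies the use of
special values of $q$.

\section{Notations}

\subsection{}
Let $(a_{ij})_{0\le i,j\le l}$ be the Cartan matrix of $g$. The vertices are
numbered as in \cite{Kac}, with the order reversed for $A_{2l}^{(2)}$, so that
the null root $\delta=\sum_ia_i\alpha_i$ has $a_0=1$. Let $d_i$ be the coprime
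positive integers for which $(d_ia_{ij})$ is symmetric. On the $\Q$ vector
space with basis $\alpha_0,\dots,\alpha_l,\partial$ we use the symmetric form
\[
(\alpha_i|\alpha_j)=d_ia_{ij},\qquad(\partial|\alpha_i)=\delta_{i0},\qquad
(\partial|\partial)=0 .
\]
Put $Q=\bigoplus_i\Z\alpha_i$ and $Q_+=\bigoplus_i\Z_{\ge0}\alpha_i$. Fix
$\varrho$ with $(\varrho|\alpha_i)=d_i$ for all $i$, and put
$\kappa=(\varrho|\delta)>0$.

The vertices $1,\dots,l$ define a simple Lie algebra $\bg$. Its root lattice
$\bQ$, positive cone $\bQ_+$, weight lattice $\bP$ and fundamental weights
$\omega_i$ lie in the span of $\alpha_1,\dots,\alpha_l$. Put
$\omega_i^\vee=\omega_i/d_i$. The component in $\bP$ of
$\mu\in\bP\oplus\Z\delta$ is written $\bar\mu$. We fix a total order $\succ$
on $\bP$, compatible with addition, such that $\alpha_1,\dots,\alpha_l\succ0$.
It is extended to $\bP\oplus\Z\delta$ by comparing the coefficients of $\delta$
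first. Every nonzero element of $Q_+$ is then $\succ0$.

\subsection{}
Let $F$ be a field of characteristic zero and let $q\in F^\times$ not be a
root of unity. Put $q_i=q^{d_i}$ and $\xi_i=q_i-q_i^{-1}$. For a lattice
$\Gamma$ with $Q\subset\Gamma\subset\bP\oplus\Z\delta\oplus\Z\partial$, the
algebra $U_q^\Gamma(g)$ is generated by $e_i,f_i$ $(0\le i\le l)$ and a
multiplicative copy $\{k_\lambda\}$ of the group $\Gamma$. Writing
$k_i=k_{\alpha_i}$, the relations are
\[
k_\lambda e_ik_{-\lambda}=q^{(\lambda|\alpha_i)}e_i,\quad
k_\lambda f_ik_{-\lambda}=q^{-(\lambda|\alpha_i)}f_i,\quad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{\xi_i}
\]
and the Serre relations
$\sum_r(-1)^rx_i^{(r)}x_jx_i^{(1-a_{ij}-r)}=0$ for $x=e,f$ and $i\ne j$, where
$x_i^{(r)}$ is the $q_i$ divided power. The coproduct is
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\quad
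\Delta(k_\lambda)=k_\lambda\otimes k_\lambda .
\]
The algebra $U'=U_q^Q(g)$ is graded by $Q$, and the antipode satisfies
$S^2(x)=q^{-2(\varrho|\mu)}x$ for $x\in U'_\mu$. The subalgebras generated by
the $e_i$ and by the $f_i$ are $U^+$ and $U^-$. The adjoint action is
$\ad(x)y=\sum x_{(1)}yS(x_{(2)})$. The identities that we quote below are
stated in the literature for an indeterminate $q$. Appendix A.2 shows that
they hold for our $q$.

\subsection{}
Throughout, $(\rho,V)$ is a finite dimensional $U'$ module of type 1. This
means that $V=\bigoplus_{\lambda\in\bP}V_\lambda$, with $k_\mu$ acting on
$V_\lambda$ as $q^{(\mu|\lambda)}$. Our only hypothesis is $V\ne V_0$. The Weyl
group of $\bg$ permutes the weights and acts irreducibly on $\Q\bP$. Hence
\begin{equation}\label{eq:span}
\mbox{if $\bar\mu\ne0$, then $(\lambda|\mu)\ne0$ for some weight $\lambda$ of $V$.}
\end{equation}
In particular $\rho(k_i)\ne\rho(k_i^{-1})$, so $\rho(e_i)$ and $\rho(f_i)$ are
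nonzero for $0\le i\le l$. The lattice $\hLa$ generated by $\delta$ and the
weights of $V$ therefore contains $Q$. We put
\[
\Gamma=\hLa\oplus\Z\partial,\qquad\U=U_q^\Gamma(g),\qquad C=k_\delta,\qquad
D=k_\partial .
\]
Let $P_\lambda$ be the projection onto $V_\lambda$, and set
\[
\K=\sum_\lambda P_\lambda\otimes k_\lambda,\qquad
H=\sum_{\lambda,\mu}q^{(\lambda|\mu)}P_\lambda\otimes P_\mu,\qquad
G=\sum_\lambda q^{2(\varrho|\lambda)}P_\lambda .
\]
To define $H$ we assume that a suitable root of $q$ has been fixed in $F$.
A constant factor in $H$ is immaterial, so no root is needed when the weights
of $V$ are congruent modulo $\bQ$, for instance when $V$ is irreducible.

Let $\E=\End_{U'}(V)$. Its elements preserve the weight spaces.

\begin{lm}\label{lm:comm}
Let $Y\in\End V$. Suppose that $[\rho(f_i),Y]\in\rho(k_i)^{-1}\E$ for all
$0\le i\le l$, or that $[\rho(e_i),Y]\in\rho(k_i)\E$ for all $0\le i\le l$.
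Then $Y\in\E$.
\end{lm}

\Proof
Under the adjoint action, $\End V$ is a finite dimensional module of type 1
whose invariants are $\E$. In the first case
$\ad(f_i)Y=[\rho(f_i),Y]\rho(k_i)$ is invariant. By complete reducibility
over the $i$th copy of $U_q(sl_2)$, an invariant vector in the image of $f_i$
is zero. So every $f_i$ kills $Y$, and hence kills each weight component of
$Y$. A nonzero component of weight $\mu$ has $(\mu|\alpha_i)\le0$ for all $i$.
Since $\sum_ia_i(\mu|\alpha_i)=(\mu|\delta)=0$, we get $\mu=0$. A lowest weight
vector of weight zero is invariant, so $Y\in\E$.

In the second case use the action
$x\cdot Y=\sum\rho(x_{(2)})Y\rho(S^{-1}x_{(1)})$, for which
$e_i\cdot Y=[\rho(e_i),Y]\rho(k_i)^{-1}$, and argue with highest weights.
\qed

\subsection{}
Let $\Theta=\sum_{\mu\in Q_+}\Theta_\mu$, with
$\Theta_\mu\in U^+_\mu\otimes U^-_{-\mu}$, be the quasi-universal $R$ matrix
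\cite{T1}, \cite{Lt}, normalized as in \cite{HM} and \cite{T2}. Thus
\begin{equation}\label{eq:theta}
\Theta_0=1\otimes1,\qquad\Theta_{\alpha_i}=-\xi_ie_i\otimes f_i,\qquad
\Delta^\op(x)\,\Theta=\Theta\,\Psi(\Delta(x)),
\end{equation}
where $\Psi(x\otimes y)=q^{-(\mu|\nu)}xk_{-\nu}\otimes yk_{-\mu}$ for
$x\in U'_\mu$ and $y\in U'_\nu$. Put $\rho_z(x)=z^{(\partial|\mu)}\rho(x)$ for
$x\in U'_\mu$. The $L$ operators and the $R$ matrix of $V$ are
\begin{gather*}
\hL^+(z)=(\rho_z\otimes1)(\Theta)\,\K^{-1},\qquad
\hL^-(z)=\K\,(\rho_z\otimes1)(\Theta_{21}^{-1}),\\
R(z)=(\rho_z\otimes\rho)(\Theta)\,H^{-1}.
\end{gather*}
We have $\hL^\pm(z)\in(\End V\otimes\U)[[z^{\pm1}]]$ and
$R(z)\in\End(V\otimes V)[[z]]$. Matrix entries and transposes $\tp X$ refer to
a basis of weight vectors.

The standard properties of the universal $R$ matrix give the following; see
\cite{FR} and \cite[Sections 2.4 and 3.1]{HM}. The Yang--Baxter equation gives
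the relations (\ref{eq:rll1}) and (\ref{eq:rll2}) below for $\hL^\pm$. The
coproduct formulas give, for any two modules $V$ and $W$,
\begin{equation}\label{eq:fusion}
\hL^\pm_{V\otimes W}(z)=\hL^\pm_V(z)_1\,\hL^\pm_W(z)_2,
\end{equation}
and, with $C_1=C\otimes1$ and $C_2=1\otimes C$,
\begin{equation}\label{eq:copr}
\begin{aligned}
\Delta\hL^+_{ab}(z)&=\textstyle\sum_c\hL^+_{cb}(C_2^{-1}z)\otimes\hL^+_{ac}(z),\\
\Delta\hL^-_{ab}(z)&=\textstyle\sum_c\hL^-_{cb}(z)\otimes\hL^-_{ac}(C_1^{-1}z).
\end{aligned}
\end{equation}

\begin{lm}\label{lm:cross}
$\tp\bigl(G^{-1}\hL^\pm(q^{-2\kappa}z)\,G\bigr)\;\tp\bigl(\hL^\pm(z)^{-1}\bigr)=1$.
\end{lm}

\Proof
Let $V^*$ be the module $x\mapsto\tp\rho(Sx)$. The canonical vector of
$V\otimes V^*$ is invariant, so (\ref{eq:fusion}) gives
$\hL^\pm_V\,\tp\hL^\pm_{V^*}=1$. Likewise
$\hL^\pm_{V^*}\,\tp\hL^\pm_{V^{**}}=1$. Hence
$\tp\hL^\pm_{V^{**}}\;\tp((\hL^\pm_V)^{-1})=1$. Finally $V^{**}$ is given by
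$\rho_z(S^2x)=G^{-1}\rho_{q^{-2\kappa}z}(x)G$.
\qed

\section{$L$ operator formalism}

\subsection{}
Let $\tA=\tA(g,V)$ be the $F$ algebra generated by a multiplicative copy
$\{k_\lambda\}$ of $\Gamma$ and by the entries of the coefficients of
$L^\pm(z)=\sum_{n\ge0}L^\pm[\mp n]z^{\pm n}$, where
$L^\pm[\mp n]\in\End V\otimes\tA$. Again we write $C=k_\delta$ and
$D=k_\partial$. The relations are
\begin{gather}
C\mbox{ is central},\qquad DL^\pm(z)D^{-1}=L^\pm(q^{-1}z),\label{eq:cd}\\
P_\lambda L^+[0]P_\mu=P_\mu L^-[0]P_\lambda=0\ \ (\lambda\prec\mu),\qquad
P_\lambda L^\pm[0]P_\lambda=P_\lambda\otimes k_{\mp\lambda},\label{eq:tri}\\
R_{12}(z/w)L_1^\pm(z)L_2^\pm(w)=L_2^\pm(w)L_1^\pm(z)R_{12}(z/w),\label{eq:rll1}\\
R_{12}(Cz/w)L_1^+(z)L_2^-(w)=L_2^-(w)L_1^+(z)R_{12}(C^{-1}z/w).\label{eq:rll2}
\end{gather}
By (\ref{eq:tri}), the algebra is generated by $C^{\pm1}$, $D^{\pm1}$ and the
entries of $L^\pm$. The $k_\lambda$ only record the multiplicative relations
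among the diagonal entries of $L^\pm[0]$, as in \cite[Lemma 3.1]{HM}.

The matrices $L^\pm(z)$ are invertible by (\ref{eq:tri}). Let $\A=\A(g,V)$ be
the quotient of $\tA$ by the crossing relation
\begin{equation}\label{eq:cross}
\tp\bigl(G^{-1}L^\pm(q^{-2\kappa}z)\,G\bigr)\;\tp\bigl(L^\pm(z)^{-1}\bigr)=1 .
\end{equation}
By section 2.4 there is a homomorphism $\phi:\A\to\U$ with
$L^\pm(z)\mapsto\hL^\pm(z)$ and $k_\lambda\mapsto k_\lambda$.

\subsection{}
We first absorb the shifts by $C$. Let $U'$ act on $\hV=V[z^{\pm1}]$ through
$\rho_z$, which we now drop from the notation, and put
$\hV_{\lambda+n\delta}=V_\lambda z^n$. An operator on $\hV\otimes\tA$ has
\emph{degree} $\mu$ if it maps each $\hV_\lambda\otimes\tA$ into
$\hV_{\lambda+\mu}\otimes\tA$. An element $y\in\tA$ has \emph{weight} $\mu$ if
$k_\lambda yk_{-\lambda}=q^{(\lambda|\mu)}y$ for all $\lambda\in\Gamma$. Let
$C^\partial$ act on $Vz^n\otimes\tA$ as $C^n$, and set
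\[
\sK=C^\partial\K,\qquad\sL^+=L^+(z)C^{-\partial},\qquad
\sL^-=C^\partial L^-(z),\qquad\sR=R(z/w).
\]
Then $\sK$ acts on $\hV_\lambda\otimes\tA$ as left multiplication by
$k_\lambda$. Since $C^\partial zC^{-\partial}=Cz$, the relations
(\ref{eq:rll1}) and (\ref{eq:rll2}) become
\begin{equation}\label{eq:RLL}
\sR\,\sL_1^a\sL_2^b=\sL_2^b\sL_1^a\,\sR,\qquad(a,b)=(+,+),\ (+,-),\ (-,-).
\end{equation}
These are identities on $\hV\otimes\hV\otimes\tA$, to be read one bidegree at
a time; each bidegree involves finitely many terms.

Write $\sL^\pm=\sum_\mu\sL^\pm_\mu$ according to the degree. By (\ref{eq:tri}),
$\sL^\pm_\mu=0$ unless $\pm\mu\succeq0$, and $\sL^\pm_0=\sK^{\mp1}$. Also
$\sR=\sum_{\gamma\in Q_+}\sR_\gamma$, where $\sR_\gamma$ has bidegree
$(\gamma,-\gamma)$ and
\begin{equation}\label{eq:Rlow}
\sR_0=H^{-1},\qquad\sR_{\alpha_i}=-\xi_i(e_i\otimes f_i)H^{-1}.
\end{equation}

\begin{lm}\label{lm:wt}
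(1) The entries of $\sL^\pm_\mu$ have weight $-\mu$. Thus $\sL^\pm_2$ commutes
with $H\sK_1$, and $\sL_1^\pm$ commutes with $H\sK_2$.

(2) $\sL^\pm_\mu=0$ unless $\pm\mu\in Q_+$.
\end{lm}

\Proof
(1) The part of (\ref{eq:RLL}) with $a=+$ which has degree $0$ in the first
space says that $\sL^b_2$ commutes with $H\sK_1$. Restrict to $\hV_\lambda$ in
the first space. There, conjugation by $H$ multiplies $(\sL^b_\mu)_2$ by
$q^{(\lambda|\mu)}$, so conjugation by $k_\lambda$ multiplies it by
$q^{-(\lambda|\mu)}$. The weights of $\hV$ generate $\hLa$, and the case
$\lambda=\partial$ is (\ref{eq:cd}).

(2) Only finitely many $\sL^+_\mu$ occur with each power of $z$. So, if the
claim fails for $\sL^+$, there is a smallest $\mu\notin Q_+$ with
$\sL^+_\mu\ne0$, and $\bar\mu\ne0$. Then $\sL^+_{\mu-\gamma}=0$ for all nonzero
$\gamma\in Q_+$. The bidegree $(\mu,0)$ of the relation $(+,+)$ is therefore
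\[
H^{-1}(\sL^+_\mu)_1\sK_2^{-1}=\sK_2^{-1}(\sL^+_\mu)_1H^{-1}.
\]
On $\hV_\lambda$ in the second space this gives, by (1),
$(q^{-(\lambda|\mu)}-q^{(\lambda|\mu)})\sL^+_\mu=0$. This contradicts
(\ref{eq:span}). For $\sL^-$ take the largest $\mu\notin-Q_+$ with
$\sL^-_\mu\ne0$. The bidegree $(0,\mu)$ of the relation $(-,-)$ says that
$(\sL^-_\mu)_2$ commutes with $H^{-1}\sK_1$, which gives the same
contradiction.
\qed

\begin{lm}\label{lm:chev}
For $0\le i\le l$ there are unique $\te_i,\tf_i\in\tA$ such that
\[
\sL^+_{\alpha_i}=-\xi_i(e_i\otimes\tf_i)\sK^{-1},\qquad
\sL^-_{-\alpha_i}=\xi_i\sK(f_i\otimes\te_i).
\]
They have weights $\alpha_i$ and $-\alpha_i$ respectively, and
\begin{align}
(f_i\otimes1+k_i^{-1}\otimes\tf_i)\,\sL^\pm
&=\sL^\pm\,(f_i\otimes k_i^{-1}+1\otimes\tf_i),\label{eq:intf}\\
(1\otimes\te_i+e_i\otimes k_i)\,\sL^\pm
&=\sL^\pm\,(e_i\otimes1+k_i\otimes\te_i).\label{eq:inte}
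\end{align}
\end{lm}

\Proof
Write $\sL^+_{\alpha_i}=-\xi_iY\sK^{-1}$. By Lemma \ref{lm:wt} (2), the part of
the relation $(+,b)$ of degree $\alpha_i$ in the first space is
\[
\bigl((e_i\otimes f_i)H^{-1}\sK_1^{-1}+H^{-1}Y_1\sK_1^{-1}\bigr)\sL^b_2
=\sL^b_2\bigl(\sK_1^{-1}(e_i\otimes f_i)H^{-1}+Y_1\sK_1^{-1}H^{-1}\bigr).
\]
Multiply on the right by $H\sK_1$, which commutes with $\sL^b_2$. We get
\begin{equation}\label{eq:Y}
\bigl(e_i\otimes f_i\otimes1+(1\otimes k_i^{-1}\otimes1)Y_1\bigr)\sL^b_2
=\sL^b_2\bigl(e_i\otimes f_i\otimes k_i^{-1}+Y_1\bigr).
\end{equation}
Take $b=+$ and the part of degree $0$ in the second space. The entries of $Y$
have weight $-\alpha_i$, so $\sK_2^{-1}Y_1=(1\otimes k_i\otimes1)Y_1\sK_2^{-1}$.
Hence
\[
\bigl(1\otimes(k_i-k_i^{-1})\otimes1\bigr)Y_1\sK_2^{-1}=e_i\otimes X
\]
for some operator $X$ on the last two factors. In the second space take the
diagonal entry at a vector of weight $\lambda$ with $(\lambda|\alpha_i)\ne0$.
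This shows that $Y=e_i\otimes\tf_i$ for some $\tf_i\in\tA$, which is unique
since $\rho(e_i)\ne0$. Cancelling the first tensor factor $e_i$ in
(\ref{eq:Y}) gives (\ref{eq:intf}).

Next write $\sL^-_{-\alpha_i}=\xi_i\sK Y'$. Take the part of the relation
$(a,-)$ of degree $-\alpha_i$ in the second space, and multiply it by
$\sK_2^{-1}$ on the left and by $H$ on the right. The result is
\[
\bigl(e_i\otimes f_i\otimes k_i+Y'_2\bigr)\sL^a_1
=\sL^a_1\bigl(e_i\otimes f_i\otimes1+(k_i\otimes1\otimes1)Y'_2\bigr).
\]
For $a=-$, the part of degree $0$ in the first space shows that
$\sK_1((k_i-k_i^{-1})\otimes1\otimes1)Y'_2$ has $f_i$ as its second tensor
factor. As before $Y'=f_i\otimes\te_i$, and cancelling $f_i$ gives
(\ref{eq:inte}).
\qed

\begin{lm}\label{lm:psi}
There is a homomorphism $\psi:\U\to\tA$ with $e_i\mapsto\te_i$,
$f_i\mapsto\tf_i$ and $k_\lambda\mapsto k_\lambda$. Letting $U'$ act on the
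second factor through $\psi$, we have
\begin{equation}\label{eq:int}
\Delta^\op(x)\,\sL^\pm=\sL^\pm\,\Delta(x)\qquad(x\in U').
\end{equation}
\end{lm}

\Proof
The relations with the $k_\lambda$ are already known. Multiplying
(\ref{eq:inte}) on the right by $\sK$ gives
\[
(1\otimes\te_i+e_i\otimes k_i)\,\sL^+\sK
=\sL^+\sK\,(e_i\otimes k_i^{-1}+1\otimes\te_i).
\]
Its part of degree $\alpha_j$ is
$\xi_je_j\otimes[\te_i,\tf_j]=\delta_{ij}\,e_i\otimes(k_i-k_i^{-1})$. So
$\psi$ is defined on the Hopf algebra $\widetilde U$ which has all the
relations of $U'$ except the Serre relations. Equation (\ref{eq:int}) holds on
the generators of $\widetilde U$, hence on all of $\widetilde U$.

Let $u\in\widetilde U$ be the Serre element in the $f$'s of degree $-\beta$,
where $\beta=(1-a_{ij})\alpha_i+\alpha_j$. Then
$\Delta(u)=u\otimes k_{-\beta}+1\otimes u$ by \cite[4.10]{Ja}, and $u$ acts on
$\hV$ as zero. So (\ref{eq:int}) reads
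$(k_{-\beta}\otimes\psi(u))\sL^+=\sL^+(1\otimes\psi(u))$. In degree $0$ this is
\[
(k_{-\beta}\otimes\psi(u))\sK^{-1}=\sK^{-1}(1\otimes\psi(u))
=(k_\beta\otimes\psi(u))\sK^{-1}.
\]
Since $(\beta|\alpha_i)=d_i(2-a_{ij})\ne0$, we have $\bar\beta\ne0$, and
(\ref{eq:span}) gives $\psi(u)=0$. For the Serre element $u$ in the $e$'s we
have $\Delta(u)=u\otimes1+k_\beta\otimes u$. The degree $0$ part of
(\ref{eq:int}) for $\sL^-$ is then
$\sK(k_{-\beta}\otimes\psi(u))=\sK(k_\beta\otimes\psi(u))$, and again
$\psi(u)=0$.
\qed

We use the same symbol $\hL^\pm(z)$ for the images of the $L$ operators under
$\psi$, and put
\[
c^+(z)=L^+(z)\,\hL^+(z)^{-1},\qquad c^-(z)=\hL^-(z)^{-1}L^-(z).
\]

\begin{lm}\label{lm:c}
(1) $c^\pm(z)\in1+z^{\pm1}(\E\otimes\tA)[[z^{\pm1}]]$. The entries of its
coefficients commute with $\te_i$, $\tf_i$ and $k_\lambda$ $(\lambda\in\hLa)$.

(2) All these entries commute with each other.
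\end{lm}

\Proof
(1) On $\hV\otimes\U$ the automorphism $\Psi$ is given by
\begin{equation}\label{eq:PsiK}
\Psi(X)=\sK^{-1}X\sK .
\end{equation}
So, by (\ref{eq:theta}), the operators $\Theta\sK^{-1}$ and
$\sK\Theta_{21}^{-1}$ formed from $\hL^\pm$ also satisfy (\ref{eq:int}).
Therefore $c^+$ commutes with $\Delta^\op(U')$, and $c^-$ commutes with
$\Delta(U')$. By Lemma \ref{lm:wt}, $c^\pm=\sum_{\pm\mu\in Q_+}c^\pm_\mu$ with
$c^\pm_0=1$, and the entries of $c^\pm_\mu$ have weight $-\mu$.

We show by induction on the height of $\mu$ that the matrix part of $c^+_\mu$
lies in $\E$. By the induction hypothesis $c^+_{\mu-\alpha_i}$ commutes with
$k_i\otimes1$. The commutation of $c^+$ with $\Delta^\op(f_i)$ thus gives
\[
[f_i\otimes1,c^+_\mu]=-(k_i^{-1}\otimes1)\,[1\otimes\tf_i,c^+_{\mu-\alpha_i}].
\]
The matrix part of the right side lies in $\rho(k_i)^{-1}\E$. Apply an
arbitrary linear functional to the factor $\tA$. Lemma \ref{lm:comm} then
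completes the induction. For $c^-$ use in the same way
\[
[e_i\otimes1,c^-_\mu]=-(k_i\otimes1)\,[1\otimes\te_i,c^-_{\mu+\alpha_i}].
\]

It follows that only the degrees $\mu\in\Z\delta$ occur in $c^\pm$. So its
entries commute with $k_\lambda$ for $\lambda\in\hLa$. Moreover $c^\pm$ commutes
with $U'\otimes1$. The commutation with the coproducts of $e_i$ and $f_i$ now
reduces to the commutation with $1\otimes\te_i$ and $1\otimes\tf_i$.

(2) By (1), $c^\pm_1$ and $c^\pm_2$ commute with $R_{12}$, $\hL^\pm_1$ and
$\hL^\pm_2$, for all choices of signs and arguments. Substitute
$L^\pm=c^\pm\hL^\pm$ in (\ref{eq:rll1}) and (\ref{eq:rll2}), and use that
$\hL^\pm$ satisfy the same relations. We obtain
\[
c^a_1(z)c^b_2(w)\,X=c^b_2(w)c^a_1(z)\,X,
\]
where $X$ is the left side of the relation for $\hL^a$, $\hL^b$. In the three
cases $X$ is a power series in $(z/w,w)$, in $(z,w^{-1})$ and in
$(z/w,z^{-1})$ respectively. Its constant term is invertible, so it can be
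cancelled.
\qed

Choose a basis $\{B_s\}$ of $\E$. Let $\cZ$ be the polynomial algebra over $F$
in variables $\zeta^\pm_{s,n}$ $(n>0)$, and put
$\zeta^\pm(z)=1+\sum_{s,n}B_s\otimes\zeta^\pm_{s,n}z^{\pm n}$. Let
$\cZ\rtimes\U$ be the algebra $\cZ\otimes\U$ in which $\cZ$ commutes with $e_i$,
$f_i$ and $k_\lambda$ $(\lambda\in\hLa)$, while
$D\zeta^\pm(z)D^{-1}=\zeta^\pm(q^{-1}z)$.

\begin{thm}\label{thm:iso}
Let $g$ be any affine Kac--Moody algebra, let $q$ not be a root of unity, and
let $V\ne V_0$ be any finite dimensional $U'$ module of type 1.

(1) The assignment $L^\pm(z)\mapsto\zeta^\pm(z)\hL^\pm(z)$,
$k_\lambda\mapsto k_\lambda$ is an algebra isomorphism
$\tA(g,V)\to\cZ\rtimes\U$.

(2) The map $\phi:\A(g,V)\to\U$ is an isomorphism. It is an isomorphism of
Hopf algebras when $\A(g,V)$ has the coproduct (\ref{eq:copr}) and the
$k_\lambda$ are grouplike.
\end{thm}

\Proof
(1) The assignment respects the relations, because $\zeta^\pm_1$ and
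$\zeta^\pm_2$ commute with $R_{12}$, with the $\hL^\pm$ and with each other.
Call it $\tilde\phi$. By Lemma \ref{lm:c} and (\ref{eq:cd}), $\psi$ extends to
a homomorphism $\cZ\rtimes\U\to\tA$ with $\zeta^\pm(z)\mapsto c^\pm(z)$. Clearly
$\psi\tilde\phi$ fixes $L^\pm(z)$. The factors $\zeta^\pm$ do not affect the
components of degree $\pm\alpha_i$, so $\tilde\phi(\te_i)=e_i$ and
$\tilde\phi(\tf_i)=f_i$. It follows that $\tilde\phi(c^\pm(z))=\zeta^\pm(z)$.
Hence the two maps are inverse to each other.

(2) The matrices $c^\pm$ commute with $G$ and $\hL^\pm$, and their entries
commute with the entries of $\hL^\pm$ and with each other. By Lemma
\ref{lm:cross}, the left side of (\ref{eq:cross}) therefore equals
\[
\tp\bigl(c^\pm(z)^{-1}c^\pm(q^{-2\kappa}z)\bigr).
\]
So (\ref{eq:cross}) is equivalent to $c^\pm(q^{-2\kappa}z)=c^\pm(z)$. Since
$q^{2\kappa n}\ne1$ for $n\ne0$, this means $c^\pm(z)=1$. Now apply (1).
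\qed

\noindent{\it Remark 1.}
Suppose that $\E=F$, as happens when $V$ is absolutely irreducible. Then
$c^\pm(z)$ are two scalar series. Let $\bf v$ be a nonzero invariant vector of
$\rho_{y_1}\otimes\cdots\otimes\rho_{y_M}$, where $y_s\in F^\times$. By
(\ref{eq:fusion}), the relation
$L^\pm_1(y_1z)\cdots L^\pm_M(y_Mz){\bf v}={\bf v}$ is equivalent to
$\prod_sc^\pm(y_sz)=1$. Taking logarithms, we see that it can replace
(\ref{eq:cross}) if and only if $\sum_sy_s^n\ne0$ for all $n\ne0$. The quantum
determinant and orthogonality relations of \cite{HM} are of this kind.

\medskip
\noindent{\it Remark 2.}
Again let $\E=F$, and multiply $R(z)$ by a scalar series
$\exp\sum_{n>0}\chi_nz^n$. This covers the rational normalization used in
\cite{DF} and \cite{JLM}. Up to Lemma \ref{lm:c} (1), the relations of $\tA$
were used only through the support of $\sR$ and (\ref{eq:Rlow}), and these are
unchanged. Write $c^\pm(z)=\exp\sum_{n>0}\eta_{\mp n}z^{\pm n}$. The proof of
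Lemma \ref{lm:c} (2) now gives
\[
[\eta_n,\eta_m]=\delta_{n+m,0}\,\chi_n(C^n-C^{-n})\qquad(n>0),
\]
and the $\eta_n$ with $n<0$ commute. Theorem \ref{thm:iso} (1) then holds, with
the same proof, with this Heisenberg algebra in place of $\cZ$, the tensor
product being taken over $F[C^{\pm1}]$.

\section{Factorization of $\Theta$}

\subsection{}
We recall Drinfeld's generators in the form given by Beck \cite{Be} and
Damiani \cite[Sections 1--4]{Da3}. For $1\le i\le l$ let $p_i$ be the least
positive integer such that $\alpha_i+p_i\delta$ is a root. Thus $p_i=1$ if $g$
is nontwisted or $A_{2l}^{(2)}$, and $p_i=d_i$ otherwise. The extended Weyl
group is generated by the reflections $s_0,\dots,s_l$ and certain diagram
automorphisms $\pi$. It contains the translations
\[
t_i(\mu)=\mu-p_i(\mu|\omega_i^\vee)\delta\qquad(\mu\in Q).
\]
The automorphism $T_\pi$ of $U'$ permutes the generators. The automorphism
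$T_i$ is given by $T_i(k_\mu)=k_{s_i\mu}$, $T_i(e_i)=-f_ik_i$,
$T_i(f_i)=-k_i^{-1}e_i$ and, for $j\ne i$,
\begin{align*}
T_i(e_j)&=\textstyle\sum_r(-1)^{r-a_{ij}}q_i^{-r}e_i^{(-a_{ij}-r)}e_je_i^{(r)},\\
T_i(f_j)&=\textstyle\sum_r(-1)^{r-a_{ij}}q_i^{r}f_i^{(r)}f_jf_i^{(-a_{ij}-r)}.
\end{align*}
For a reduced expression $\sigma=\pi s_{i_n}\cdots s_{i_1}$ put
$T_\sigma=T_\pi T_{i_n}\cdots T_{i_1}$. With the signs $o(i)=\pm1$ of
\cite[Definition 4.1]{Da3}, Drinfeld's generators are
\[
x^+_{i,p_in}=o(i)^nT_{t_i}^{-n}(e_i),\qquad
x^-_{i,p_in}=o(i)^nT_{t_i}^{n}(f_i)\qquad(n\in\Z),
\]
together with $\phi^\pm_{i,0}=k_i^{\mp1}$ and
\[
\phi^+_{i,-m}=-\xi_i[e_i,x^-_{i,-m}],\qquad
\phi^-_{i,m}=\xi_i[x^+_{i,m},f_i]\qquad(m>0).
\]
From now on an index $m$ attached to $i$ runs over multiples of $p_i$. The
element $x^\pm_{i,m}$ has degree $\pm\alpha_i+m\delta$. Applying a power of
$T_{t_i}$ to $[e_i,f_i]$ gives
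$[x^+_{i,m},x^-_{i,-m}]=(C^mk_i-C^{-m}k_i^{-1})/\xi_i$. Hence
\begin{equation}\label{eq:nonzero}
\rho(x^\pm_{i,m})\ne0\quad\mbox{for all $i$ and $m$.}
\end{equation}

Only Theorem \ref{thm:entries} will need further relations, namely the
following two, which are $(HX^\pm)$ and $(XD)$ of \cite[Section 3]{Da3}. Put
$h_i=k_i^{-1}[x^+_{i,p_i},f_i]$. Modulo $C-1$,
\begin{equation}\label{eq:hx}
[h_i,x^\pm_{i,m}]=\pm\nu_i\,x^\pm_{i,m+p_i},
\end{equation}
where $\nu_i=q_i+q_i^{-1}$, multiplied by $q^2+1+q^{-2}$ at the short vertex of
$A_{2l}^{(2)}$. In all cases $\nu_i\ne0$. If $a_{ij}<0$ and
$p=\max(p_i,p_j)$, then
\begin{equation}\label{eq:xx}
x^+_{i,p}\,e_j-q^{(\alpha_i|\alpha_j)}e_j\,x^+_{i,p}
=q^{(\alpha_i|\alpha_j)}e_i\,x^+_{j,p}-x^+_{j,p}\,e_i .
\end{equation}

\subsection{}
Multiplicative formulas for $\Theta$ were obtained by Khoroshkin and Tolstoy
\cite{KT} and by Damiani \cite{Da1}; see also \cite[Proposition 4.2]{HM}. We
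need only a coarse consequence of them. We derive it directly, in a way which
does not distinguish between the types.

Let $\M=\prod_{\mu\in Q_+}U'_\mu\otimes U'_{-\mu}$. This is a ring. The support
of $X\in\M$ is the set of $\mu$ with $X_\mu\ne0$. We write $X_{[\alpha]}$ for
the sum of the $X_\mu$ with $\bar\mu=\alpha$. Every $X$ with $X_0=1$ has a
unique factorization
\[
X=X^+X^0X^-
\]
into series with constant term $1$ whose other terms have $\bar\mu\succ0$,
$\bar\mu=0$ and $\bar\mu\prec0$ respectively. Indeed, the equation in degree
$\mu$ contains exactly one new unknown, so we can solve by induction on the
height. The same induction shows that if $X$ is supported on a submonoid of
$Q_+$, then so are its three factors.

Put $\tau_\sigma=T_\sigma\otimes T_\sigma$ and $\tau_i=T_i\otimes T_i$. The map
$\tau_\sigma$ is a ring homomorphism from the series supported on
$Q_+\cap\sigma^{-1}Q_+$ into $\M$, and it commutes with $\Psi$. We have
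$\tau_\pi\Theta=\Theta$. Let $\Theta_{(i)}=\sum_{n\ge0}\Theta_{n\alpha_i}$. By
Lusztig \cite[38.1--38.2]{Lt}, the series $\Theta_{(i)}^{-1}\Theta$ is supported
on $Q_+\cap s_iQ_+$, and
\begin{equation}\label{eq:lusztig}
\tau_i\bigl(\Theta_{(i)}^{-1}\Theta\bigr)=\Theta\,\Theta_{(i)}^{-1}.
\end{equation}
This form of the result is in \cite[Section 5]{T2}. The automorphism used
there differs from our $T_i$ by a sign on each $U'_\mu$, and these signs cancel
in $\tau_i$.

For a reduced expression $\sigma=\pi s_{i_n}\cdots s_{i_1}$, the roots
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ are the positive roots which
$\sigma$ makes negative. Put $A=A_1\cdots A_n$ and $B=B_1\cdots B_n$, where
\[
A_k=\tau_{i_1}^{-1}\cdots\tau_{i_{k-1}}^{-1}\Theta_{(i_k)},\qquad
B_k=\tau_\pi\tau_{i_n}\cdots\tau_{i_{k+1}}\Theta_{(i_k)}.
\]
These are supported on the nonnegative multiples of $\beta_k$ and of
$-\sigma\beta_k$ respectively.

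\begin{lm}\label{lm:AB}
$A^{-1}\Theta$ is supported on $Q_+\cap\sigma^{-1}Q_+$, and
$\tau_\sigma(A^{-1}\Theta)=\Theta B^{-1}$.
\end{lm}

\Proof
We may assume $\pi=1$ and use induction on $n$. Write $\sigma=s_i\sigma'$ with
$i=i_n$, and let $A'$, $B'$ belong to $\sigma'$. Then $A=A'A_n$,
$\tau_{\sigma'}A_n=\Theta_{(i)}$ and $B=\tau_i(B')\Theta_{(i)}$. By induction,
\[
\tau_{\sigma'}(A^{-1}\Theta)=(\Theta_{(i)}^{-1}\Theta)\,B'^{-1}.
\]
Both factors on the right are supported on $Q_+\cap s_iQ_+$. Apply $\tau_i$ and
use (\ref{eq:lusztig}).
\qed

\begin{pr}\label{pr:fact}
Let $\Theta=\Theta^+\Theta^0\Theta^-$ be the factorization above, and let
$1\le i\le l$.

(1) $\Theta^\pm_\mu=0$ unless $\pm\bar\mu\in\bQ_+$.

(2) We have
\[
\Theta^+_{[\alpha_i]}=-\xi_i\sum_{m\ge0}x^+_{i,m}\otimes x^-_{i,-m},\qquad
\Theta^-_{[-\alpha_i]}=-\xi_i\sum_{m>0}\Psi(x^-_{i,m}\otimes x^+_{i,-m}).
\]

(3) We have
\begin{align*}
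\Theta^0(e_i\otimes k_i^{-1})(\Theta^0)^{-1}
&=\textstyle\sum_{m\ge0}x^+_{i,m}\otimes\phi^+_{i,-m},\\
\Theta^0(k_i\otimes f_i)(\Theta^0)^{-1}
&=\textstyle\sum_{m\ge0}\phi^-_{i,m}\otimes x^-_{i,-m}.
\end{align*}
\end{pr}

\Proof
Apply Lemma \ref{lm:AB} to $\sigma=t_i$, and write $\tau=\tau_\sigma$. Since
$t_i\beta_k$ is negative, $(\beta_k|\omega_i^\vee)>0$. As $\bar\beta_k$ is a root
of $\bg$ or twice a root, it lies in $\bQ_+\setminus\{0\}$. The root
$-t_i\beta_k$ has projection $-\bar\beta_k$. So the factorizations of
$A^{-1}\Theta$ and $\Theta B^{-1}$ are
\[
(A^{-1}\Theta^+)\,\Theta^0\,\Theta^-\qquad\mbox{and}\qquad
\Theta^+\,\Theta^0\,(\Theta^-B^{-1}).
\]
The three factors of the first are supported on $Q_+\cap t_i^{-1}Q_+$, and
$\tau$ does not change $\bar\mu$. By uniqueness,
\begin{equation}\label{eq:rec}
\tau(A^{-1}\Theta^+)=\Theta^+,\qquad\tau(\Theta^-)=\Theta^-B^{-1}.
\end{equation}

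(1) Suppose that $\Theta^+_\mu\ne0$ and $(\mu|\omega_i^\vee)<0$. By
(\ref{eq:rec}), $\Theta^+_{\mu'}\ne0$ for some $\mu'=t_i^{-1}\mu-\gamma$, where
$\gamma$ is a sum of roots $\beta_k$. This $\mu'$ has smaller height than $\mu$,
and again $(\mu'|\omega_i^\vee)<0$. Such a descent cannot go on forever. Hence
$(\mu|\omega_i^\vee)\ge0$ on the support of $\Theta^+$, for every $i$. For
$\Theta^-$ argue in the same way with $\mu'=t_i\mu-\gamma$, where $\gamma$ is a
sum of roots $-t_i\beta_k$.

(2) The only simple root with $(\beta|\omega_i^\vee)>0$ is $\alpha_i$, so
$i_1=i$ and $\beta_1=\alpha_i$. The roots $\alpha_i+m\delta$ with $m>0$ have
$m\ge p_i$, and they stay positive under $t_i$. So no other $\beta_k$ projects
to $\alpha_i$. Therefore
\[
A_{[\alpha_i]}=-\xi_i\,e_i\otimes f_i,\qquad
B_{[-\alpha_i]}=-\xi_i\,\tau\tau_i^{-1}(e_i\otimes f_i)
=-\xi_i\,\tau\Psi(f_i\otimes e_i).
\]
Here we used
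$\tau_i^{-1}(e_i\otimes f_i)=k_i^{-1}f_i\otimes e_ik_i=\Psi(f_i\otimes e_i)$. By
(1), $\alpha_i$ cannot be split into two nonzero projections of degrees which
occur. So (\ref{eq:rec}) gives
\[
\Theta^+_{[\alpha_i]}=A_{[\alpha_i]}+\tau^{-1}\Theta^+_{[\alpha_i]},\qquad
\Theta^-_{[-\alpha_i]}=B_{[-\alpha_i]}+\tau\,\Theta^-_{[-\alpha_i]}.
\]
The maps $\tau^{-1}$ and $\tau$ in these equations raise the degree by
$p_i\delta$. Iterating them gives (2).

(3) Equation (\ref{eq:theta}) for $x=e_i$ can be written as
\[
(\Theta^+)^{-1}(1\otimes e_i+e_i\otimes k_i)\,\Theta^+\,\Theta^0
=\Theta^0\,\Theta^-(e_i\otimes k_i^{-1}+1\otimes e_i)(\Theta^-)^{-1}.
\]
Collect the terms whose first tensor factor has degree in $\alpha_i+\Z\delta$.
By (1) we get
\[
\bigl(e_i\otimes k_i+[1\otimes e_i,\Theta^+_{[\alpha_i]}]\bigr)\Theta^0
=\Theta^0(e_i\otimes k_i^{-1}).
\]
By (2), the bracket on the left is
$\sum_{m\ge0}x^+_{i,m}\otimes\phi^+_{i,-m}$. For $x=f_i$ we have
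$\Psi\Delta(f_i)=f_i\otimes1+k_i\otimes f_i$. The terms whose first factor has
degree in $\Z\delta$ now give
\[
\bigl(k_i^{-1}\otimes f_i+[f_i\otimes1,\Theta^+_{[\alpha_i]}]\bigr)\Theta^0
=\Theta^0(k_i\otimes f_i),
\]
and the bracket on the left is $\sum_{m\ge0}\phi^-_{i,m}\otimes x^-_{i,-m}$.
\qed

\section{$L$ operators and Drinfeld's generators}

We identify $\U$ with its image under $\psi$ in $\tA$, or with $\A$. For a
matrix $X$ put $X_{[\alpha]}=\sum_\lambda P_{\lambda+\alpha}XP_\lambda$. A Gauss
decomposition is a factorization
\[
L^\pm(z)=L^{\pm,u}(z)\,L^{\pm,d}(z)\,L^{\pm,l}(z)
\]
into series in $z^{\pm1}$, such that $L^{\pm,u}-1$, $L^{\pm,d}$ and
$L^{\pm,l}-1$ have components only for $\alpha\succ0$, $\alpha=0$ and
$\alpha\prec0$ respectively. It is unique, since a matrix which is both upper
and lower block triangular is block diagonal. The next lemma follows at once
from $L^\pm=c^\pm\hL^\pm$, Lemma \ref{lm:c} and
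$\Theta=\Theta^+\Theta^0\Theta^-$. We omit $\rho_z\otimes1$.

\begin{lm}\label{lm:gauss}
The Gauss decompositions exist, and
\begin{align*}
L^{+,u}&=\Theta^+,&L^{+,d}&=c^+\Theta^0\K^{-1},&L^{+,l}&=\K\Theta^-\K^{-1},\\
L^{-,u}&=\K(\Theta^-_{21})^{-1}\K^{-1},&L^{-,d}&=c^-\K(\Theta^0_{21})^{-1},&
L^{-,l}&=(\Theta^+_{21})^{-1}.
\end{align*}
\end{lm}

\begin{thm}\label{thm:gauss}
Let $g$, $q$ and $V$ be as in Theorem \ref{thm:iso}. For $1\le i\le l$ the
following hold in $\tA(g,V)$, and hence in $\A(g,V)$:
\begin{align*}
L^{+,u}(z)_{[\alpha_i]}
&=-\xi_i\sum_{m\ge0}\rho(x^+_{i,m})\otimes x^-_{i,-m}\,z^m,\\
L^{-,u}(z)_{[\alpha_i]}
&=\xi_i\sum_{m<0}\rho(x^+_{i,m})\otimes x^-_{i,-m}\,(C^{-1}z)^m,\\
L^{+,l}(z)_{[-\alpha_i]}
&=-\xi_i\sum_{m>0}\rho(x^-_{i,m})\otimes x^+_{i,-m}\,(C^{-1}z)^m,\\
L^{-,l}(z)_{[-\alpha_i]}
&=\xi_i\sum_{m\le0}\rho(x^-_{i,m})\otimes x^+_{i,-m}\,z^m,\\
L^{+,d}(z)\,\rho(e_i)\,L^{+,d}(z)^{-1}
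&=\sum_{m\ge0}\rho(x^+_{i,m})\otimes\phi^+_{i,-m}\,z^m,\\
L^{-,d}(z)^{-1}\rho(f_i)\,L^{-,d}(z)
&=\sum_{m\le0}\rho(x^-_{i,m})\otimes\phi^-_{i,-m}\,z^m.
\end{align*}
All the matrices $\rho(x^\pm_{i,m})$ are nonzero. So these formulas determine
every one of Drinfeld's generators.
\end{thm}

\Proof
By Proposition \ref{pr:fact} (1), inverting $\Theta^\pm$ changes the sign of
$\Theta^\pm_{[\pm\alpha_i]}$. By (\ref{eq:PsiK}),
$\K\Psi(X)\K^{-1}=C^{-\partial}XC^\partial$, which is $X$ with $z$ replaced by
$C^{-1}z$. The first four formulas now follow from Lemma \ref{lm:gauss} and
Proposition \ref{pr:fact} (2). For the last two, note that $c^\pm$ cancels and
that
\[
\K^{-1}(e_i\otimes1)\K=e_i\otimes k_i^{-1},\qquad
\K^{-1}(f_i\otimes1)\K=f_i\otimes k_i .
\]
Then use Proposition \ref{pr:fact} (3), exchanging the tensor factors in its
second identity. The final assertion is (\ref{eq:nonzero}).
\qed

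On one dimensional weight spaces the formulas take the form found for the
vector representations in \cite{DF} and \cite{HM}. Put
\begin{align*}
e^+_i(z)&=\sum_{m>0}x^+_{i,-m}z^m,&
f^+_i(z)&=\sum_{m\ge0}x^-_{i,-m}z^m,&
\phi^+_i(z)&=\sum_{m\ge0}\phi^+_{i,-m}z^m,\\
e^-_i(z)&=\sum_{m\ge0}x^+_{i,m}z^{-m},&
f^-_i(z)&=\sum_{m>0}x^-_{i,m}z^{-m},&
\phi^-_i(z)&=\sum_{m\ge0}\phi^-_{i,m}z^{-m}.
\end{align*}
These are series in $z^{\pm p_i}$, so a shift $z\mapsto bz$ depends only on
$b^{p_i}$.

In every type there is a module for which this applies to all $i$. If
$g\ne A_{2l}^{(2)}$, choose a short simple root $\alpha_j$ of $\bg$, counting
all roots as short when $\bg$ is simply laced. Let $V$ be a module with
$\dim V_{\omega_j}=1$ whose weights lie in $\omega_j-\bQ_+$, for example the
$j$th fundamental module. If $g=A_{2l}^{(2)}$, let $j=1$ and let $V$ be the
$(2l+1)$ dimensional vector representation. We call such a pair $(V,j)$
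\emph{basic}. Let $\lambda_j$ be the highest weight of $V$. If
$j=j_1,\dots,j_r=i$ is the path from $j$ to $i$ in the Dynkin diagram of $\bg$,
put
\[
\lambda_i=\lambda_j-\alpha_{j_1}-\cdots-\alpha_{j_{r-1}}.
\]

\begin{thm}\label{thm:entries}
(1) Let $V$ be arbitrary and $1\le i\le l$. Suppose that $V_\lambda=Fv$ and
$V_{\lambda-\alpha_i}=Fv'$ are one dimensional, and write
$\rho(e_i)v'=\gamma v$ and $\rho(f_i)v=\gamma'v'$. Then $\gamma\gamma'\ne0$, and
there is a constant $b$, with $b^{p_i}\in F^\times$, such that
\begin{gather*}
\mp L^{\pm,u}_{vv'}(z)=\xi_i\gamma\,f_i^\pm\bigl(bC^{-\frac{1\mp1}2}z\bigr),\qquad
\mp L^{\pm,l}_{v'v}(z)=\xi_i\gamma'\,e_i^\pm\bigl(bC^{-\frac{1\pm1}2}z\bigr),\\
L^{+,d}_{vv}(z)\,L^{+,d}_{v'v'}(z)^{-1}=\phi_i^+(bz),\qquad
L^{-,d}_{v'v'}(z)^{-1}L^{-,d}_{vv}(z)=\phi_i^-(bz).
\end{gather*}

(2) If $(V,j)$ is basic, then (1) applies to every $i$, with
$\lambda=\lambda_i$. The constants $b=b_i$ can be chosen so that
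\[
b_{i'}=q^{-(\alpha_i|\alpha_{i'})/p_{i'}}\,b_i
\]
whenever $i'$ directly follows $i$ on a path starting at $j$.
\end{thm}

\Proof
(1) In a finite dimensional $U_q(sl_2)$ module, $e$ and $f$ are nonzero between
two adjacent nonzero weight spaces. Hence $\gamma\gamma'\ne0$. The element $h_i$
acts on $v$ and $v'$ by scalars $h$ and $h'$. Put $b^{p_i}=(h-h')/\nu_i$. By
(\ref{eq:hx}),
\[
\rho(x^+_{i,m+p_i})v'=b^{p_i}\rho(x^+_{i,m})v',\qquad
\rho(x^-_{i,m+p_i})v=b^{p_i}\rho(x^-_{i,m})v .
\]
The case $m=-p_i$ shows that $b^{p_i}\ne0$. So
$\rho(x^+_{i,m})v'=b^m\gamma v$ and $\rho(x^-_{i,m})v=b^m\gamma'v'$ for all $m$.
Insert this in Theorem \ref{thm:gauss}.

(2) We claim that $V_{\lambda_i}$ and $V_{\lambda_i-\alpha_i}$ are one
dimensional, and that $\lambda_i-\alpha_{i'}$ is not a weight. For
$A_{2l}^{(2)}$ this is clear from the weights $0,\pm\epsilon_1,\dots,
\pm\epsilon_l$, since $\lambda_i=\epsilon_i$. In the other types the root
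lengths do not decrease along a path starting at $j$. It follows that
$(\lambda_i|\alpha_i)=d_i$, that is, $\lambda_i-\alpha_i=s_i\lambda_i$. So both
weights are conjugate to $\omega_j$ and have multiplicity one. Moreover
$(\lambda_i|\alpha_{i'})=0$, and $\lambda_i+\alpha_{i'}\notin\omega_j-\bQ_+$.
Hence its reflection $\lambda_i-\alpha_{i'}$ is not a weight either.

Now apply (\ref{eq:xx}) for the pair $(i,i')$ to a nonzero vector $v''$ of weight
$\lambda_i-\alpha_i-\alpha_{i'}$. Here $p=p_{i'}$. By the claim, every
$x^+_{i,m}$ kills $v''$. What remains is
\[
b_i^{\,p}\,\rho(e_ie_{i'})v''
=q^{(\alpha_i|\alpha_{i'})}\,b_{i'}^{\,p}\,\rho(e_ie_{i'})v''.
\]
Since $\rho(e_ie_{i'})v''\ne0$ by (1), the assertion follows.
\qed

\appendix
\section{Appendix}

\subsection{Exceptional types and $A_{2l}^{(2)}$}

The table makes Theorem \ref{thm:entries} (2) explicit. In the exceptional
types, $V$ is the smallest fundamental module. The vertex $j$ is the end of a
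longest branch in type $E$, and the short end of the diagram of $\bg$ in the
next four rows. The ratios are listed along the diagram, starting at $j$. The
constant $b_j$ only reflects the choice of spectral parameter in $V$.
\[
\begin{array}{l|c|c|l}
g&\bg&\dim V&b_i/b_j\\ \hline
E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)}&E_6,\ E_7,\ E_8&27,\ 56,\ 249&q^{{\rm dist}(i,j)}\\
F_4^{(1)}&F_4&26&1,\ q,\ q^3,\ q^5\\
G_2^{(1)}&G_2&7&1,\ q^3\\
E_6^{(2)}&F_4&27&1,\ q,\ q^2,\ q^3\\
D_4^{(3)}&G_2&8&1,\ q\\
A_{2l}^{(2)}&B_l&2l+1&1,\ q^2,\ \dots,\ q^{2l-2}
\end{array}
\]

\subsection{Special values of $q$}

The triangular decomposition and the Hopf pairing with
$(e_i,f_j)=-\delta_{ij}/\xi_i$ are constructed in \cite[Chapters 4 and 6]{Ja}.
Those constructions apply to any symmetrizable Cartan matrix and to any $q$
which is not a root of unity. The element $\Theta_\mu$ is the canonical element
of the pairing on $U^+_\mu\times U^-_{-\mu}$, so we need the following fact. It
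is a version of the Gabber--Kac theorem, and we include a proof for
convenience.

\begin{lm}\label{lm:nondeg}
The pairing on $U^+_\mu\times U^-_{-\mu}$ is nondegenerate.
\end{lm}

\Proof
The two spaces have the same dimension. Suppose that $u\in U^+_\beta$ is a
nonzero element of the radical, with $\beta$ of minimal height. Then $\beta$ is
neither zero nor a simple root. By minimality
$\Delta(u)=u\otimes1+k_\beta\otimes u$, and hence $[f_i,u]=0$ for all $i$ by
\cite[6.17]{Ja}. The coproduct gives $S(u)=-k_{-\beta}u$, so
$S^2(u)=q^{-(\beta|\beta)}u$. Therefore $(\beta|\beta)=2(\varrho|\beta)>0$, and we
can choose $i$ with $(\beta|\alpha_i)>0$.

Let $N$ be the subalgebra generated by the $\ad(e_i)^ne_j$ with $j\ne i$ and
$n\ge0$. Then $U^+=\sum_nNe_i^n$. Define $r(x)$ by letting $r(x)k_i\otimes e_i$
be the term of $\Delta(x)$ with second factor $e_i$. For $y\in U^+_\nu$ we have
\[
r(xy)=x\,r(y)+q^{(\alpha_i|\nu)}r(x)\,y .
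\]
It follows that $r(N)=0$, and that for $x\in N$ and $n>0$ the element
$r(xe_i^n)$ is a nonzero constant times $xe_i^{n-1}$. Write
$u=\sum_{n\le m}u_ne_i^n$ with $u_n\in N$ and $u_m\ne0$. Then $r^m(u)\ne0$,
whereas $r(u)=0$. So $m=0$ and $u\in N$.

By the Serre relations, $\ad(e_i)$ is locally nilpotent on $N$. Also
$\ad(f_i)u=[f_i,u]k_i=0$. Thus $u$ is a lowest weight vector of positive weight
in a finite dimensional $U_q(sl_2)$ module, which is impossible.
\qed

Let ${\cal O}$ be the principal ideal domain obtained from $\Q[v]$ by inverting
$v$ and all $v^n-1$. Define $U'_{\cal O}$ and $U^\pm_{\cal O}$ by the same
relations as before, with $v$ in place of $q$. By Lemma \ref{lm:nondeg}, over
each residue field of ${\cal O}$ the dimension of $U^\pm_{\pm\mu}$ equals the
rank of the Gram matrix of the monomials. Under specialization the dimension
cannot fall and the rank cannot rise. So both are constant. Hence the graded
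pieces of $U^\pm_{\cal O}$ are free, and the pairing between them is perfect.

Consequently $U'_{\cal O}$ embeds in the quantum group over $\Q(v)$, and each
$\Theta_\mu$ is defined over ${\cal O}$. The $T_i^{\pm1}$ preserve
$U'_{\cal O}$. All the identities quoted in sections 2.4 and 4 therefore come
from identities over ${\cal O}$, and they specialize under $v\mapsto q$.

\end{document}
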